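# A short proof that low-depth polytopes cannot approximate the simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakaev, Brunck and Yehudayoff proved that the empty corner distance from the $n$-simplex to the polytopes of depth $d$ is exactly $n+1-2^d$. We deduce this from one observation: every point of a polytope of depth $d$ can be completed to a list of $2^d$ points of the polytope with a fixed sum. The lists are built by adding and concatenating shorter lists. The only estimate in the proof is that a sum of nonnegative numbers is at least its first term.

## 1. Introduction

### The theorem

Write $K*L=\operatorname{conv}(K\cup L)$. The class $\mathcal P_{n,0}$ consists of the one-point subsets of $\mathbb R^n$. For $d>0$, the polytopes of depth $d$ form the class

$$\mathcal P_{n,d}=\{(K_1*L_1)+\dots+(K_m*L_m):\ m\ge1,\ K_j,L_j\in\mathcal P_{n,d-1}\}.$$

Fix any $n$-simplex $\Delta\subset\mathbb R^n$. A *homothet* of a set $C$, with *ratio* $r\ge0$, is a translate of $rC$.

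Let $P$ be a compact convex set with more than one point. Let $H$ be the smallest homothet of $\Delta$ containing $P$, with vertices $v_0,\dots,v_n$. The *corners* of $H$ at $v_i$ are the simplices $v_i+t(H-v_i)$ with $0\le t\le1$. Let $e_i$ be the supremum of those $t$ for which this corner misses $P$, or $0$ if there is no such $t$. The *empty corner distance* of $P$ from $\Delta$ is

$$D_e(P)=e_0+\dots+e_n .$$

The following is the main theorem of Bakaev, Brunck and Yehudayoff [1, Theorem 5].

**Theorem 1.** *For $0<d<\lceil\log_2(n+1)\rceil$,*

$$\min\{D_e(P):P\in\mathcal P_{n,d}\setminus\mathcal P_{n,0}\}=n+1-2^d .$$

It strengthens Valerdi's result [3] that constructing $\Delta$ exactly requires depth $\lceil\log_2(n+1)\rceil$.

### Earlier proofs

The proof in [1] follows $D_e$ through the construction of $P$. It uses the additivity of circumscribed simplices under Minkowski sums, a formula for changing the circumscribed simplex, an inequality for each of the two operations, and a separate computation for centrally symmetric bodies.

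The simplest previous proof I know is due to Bakaev and Yehudayoff [2, Theorem 7]. Let $\lambda_C(P)$ be the least ratio of a homothet of $C$ containing $P$. They work with $\rho_\Delta(P)=\lambda_{-\Delta}(P)/\lambda_\Delta(P)$, which equals $n-D_e(P)$. Their induction rests on three results:

- a formula for $\rho_\Delta$ as a quotient of two sums of support function values [2, Lemmas 11–13 and Proposition 14];
- the inequality $\rho_\Delta(K+L)\le\max\{\rho_\Delta(K),\rho_\Delta(L)\}$ [2, Theorem 9];
- the inequality $\rho_\Delta(K*L)\le\rho_\Delta(K)+\rho_\Delta(L)+1$ [2, Theorem 10].

They also conclude that the Minkowski asymmetry of $P$ is at most $2^d-1$ [2, Theorem 8]. The link between $\rho_\Delta$ and asymmetry is a further result [2, Theorem 2], proved by separation and Carathéodory's theorem.

### What is new

Both earlier proofs measure every intermediate polytope against its own circumscribed simplex, and so must control how that simplex changes. The induction below involves no simplex, no support function and no inequality. It replaces the three results above by the two expressions

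$$X+Y\qquad\text{and}\qquad\theta\,(X,Y)+(1-\theta)\,(Y,X),$$

where $X$ and $Y$ are lists of points. The simplex enters once, at the end. The two inequalities for $\rho_\Delta$ are neither used nor reproved.

**Section 2 is the whole proof of Theorem 1, and it uses no cited result.** The rest is supplementary. Section 3 reads the asymmetry bound directly off the same lists and determines the best approximation in Banach–Mazur distance. The appendix gives short proofs of two other results of [1].

## 2. The proof

Call a nonempty convex set $P$ **$k$-balanced with total $s$** if every point of $P$ is the first entry of a list of $k$ points of $P$ whose sum is $s$. Repetitions are allowed. For example, $2$-balanced means centrally symmetric.

**Lemma 2.** *Every $P\in\mathcal P_{n,d}$ is $2^d$-balanced.*

*Proof.* A point is $1$-balanced. By induction, it suffices to show that if $K$ and $L$ are $k$-balanced, with totals $s$ and $s'$, then $K+L$ is $k$-balanced and $K*L$ is $2k$-balanced.

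Given $x\in K$ and $y\in L$, let $X$ and $Y$ be lists for them. We add and scale lists entry by entry, and write $(X,Y)$ for concatenation.

- For the point $x+y$ of $K+L$, use the list $X+Y$.
- For the point $\theta x+(1-\theta)y$ of $K*L$, where $0\le\theta\le1$, use the list $\theta\,(X,Y)+(1-\theta)\,(Y,X)$.

Every point of $K+L$ or $K*L$ has the stated form. In each case the list starts with the given point, has all its entries in the given set, and has sum $s+s'$. ∎

*Proof of Theorem 1.* Put $k=2^d$, so that $2\le k\le n$. Let $P\in\mathcal P_{n,d}\setminus\mathcal P_{n,0}$, and let $\beta_0,\dots,\beta_n$ be the barycentric coordinates of its enclosing simplex $H$. These affine functions sum to $1$ and are nonnegative on $P$. The corner $v_i+t(H-v_i)$ equals $\{x\in H:\beta_i(x)\ge1-t\}$, so it misses $P$ exactly when $t<1-\max_P\beta_i$. Hence

$$D_e(P)=n+1-\sum_{i=0}^n\max_P\beta_i. \tag{1}$$

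By Lemma 2, every $x\in P$ starts a list $x_1,\dots,x_k$ in $P$ whose sum $s$ does not depend on $x$. Thus

$$\beta_i(x)\le\beta_i(x_1)+\dots+\beta_i(x_k)=k\,\beta_i(s/k).$$

Maximizing over $x$ and summing over $i$ gives

$$\sum_{i=0}^n\max_P\beta_i\le k\sum_{i=0}^n\beta_i(s/k)=k. \tag{2}$$

Therefore $D_e(P)\ge n+1-k$.

For equality, let $P$ be a face of $\Delta$ with $k$ vertices. Repeatedly halving its vertex set shows that $P\in\mathcal P_{n,d}$. Since $k\ge2$, this face meets every facet of $\Delta$, so $H=\Delta$. Now $\max_P\beta_i$ is $1$ for $k$ indices and $0$ for the others, and (1) gives $D_e(P)=n+1-k$. ∎

**Credit.** Formula (1) and the extremal face are from [1]. For $k=2$, step (2) evaluates barycentric coordinates at a centre of symmetry, as in [1, Lemma 4]. Lemma 2 makes that idea work at every depth.

## 3. Consequences

### Minkowski asymmetry

The *Minkowski asymmetry* of $P$ is the least $\alpha\ge0$ such that $-(P-c)\subseteq\alpha(P-c)$ for some point $c$; see [4].

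**Corollary 3** ([2, Theorems 7 and 8]). *Every $P\in\mathcal P_{n,d}\setminus\mathcal P_{n,0}$ has Minkowski asymmetry at most $2^d-1$, and $\rho_\Delta(P)\le2^d-1$.*

*Proof.* Let $k=2^d$ and let $s$ be the total from Lemma 2. For each $x\in P$, the vector $s-x$ is a sum of $k-1$ points of $P$. By convexity,

$$s-P\subseteq(k-1)P. \tag{3}$$

This is the first assertion, with $c=s/k$. If $P$ lies in a translate of $r\Delta$, then (3) places it in a translate of $-(k-1)r\Delta$. This is the second. ∎

The centre $c$ is explicit: carry out the construction of $P$ with every $*$ replaced by the midpoint operation.

Inclusion (3) is in fact equivalent to being $k$-balanced. So balance is a way of writing a bound on asymmetry, chosen to make the induction immediate. The connection between depth and asymmetry is due to [2], and the behaviour of asymmetry under Minkowski sums is classical [4].

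### The largest inscribed simplex

Let $\mu_\Delta(P)$ be the largest ratio of a homothet of $\Delta$ contained in $P$.

**Corollary 4.** *If $2\le2^d\le n+1$, then*

$$\max_{P\in\mathcal P_{n,d}\setminus\mathcal P_{n,0}}\frac{\mu_\Delta(P)}{\lambda_\Delta(P)}=\frac{2^d-1}{n}.$$

Since $\Delta$ is arbitrary, the least Banach–Mazur distance from the simplex to a full-dimensional member of $\mathcal P_{n,d}$ is exactly $n/(2^d-1)$. The inequality "$\le$" in the corollary also follows from [1, Theorem 5 and Lemma 6]. I have not seen the matching example stated before.

*Proof.* Put $k=2^d$ and keep the notation of Section 2. The homothets of $H$ are the sets

$$\{x:\beta_i(x)\ge a_i\text{ for all }i\},\qquad\text{with ratio }r=1-\sum_i a_i\ge0. \tag{4}$$

The maximum of $\beta_i$ on this set is $a_i+r$. Suppose the set lies in $P$. Then (2), whose proof is valid for every $d$, gives $k\ge\sum_i(a_i+r)=1+nr$. Hence $r\le(k-1)/n$.

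For equality, let $Q$ be the Minkowski average of all faces of $\Delta$ with $k$ vertices. Then $Q\subseteq\Delta$. Also $Q\in\mathcal P_{n,d}$, because this class is closed under sums and positive scalings.

Now use the vertices and barycentric coordinates of $\Delta$, and fix $i$. Choose $v_i$ from each face that contains it, and the centroid from every other face. The average of the chosen points lies in $Q$ and has $i$-th coordinate $k/(n+1)$. By symmetry, its other coordinates all equal

$$a=\frac{n+1-k}{n(n+1)}.$$

These $n+1$ averages are the vertices of the homothet (4) with every $a_i=a$. Its ratio is $1-(n+1)a=(k-1)/n$. ∎

## Appendix. Two other results of [1]

Neither result is used above.

### A. Small empty corners force a large inscribed simplex

The next statement is [1, Lemma 7], and is the upper bound in [2, Theorem 3]. Both papers derive it from a Kadets-type covering theorem of Akopyan and Karasev [5]. One can instead write the inscribed simplex down.

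**Proposition 5.** *Let $P$, $H$ and $e_i$ be as in the definition of $D_e$. If $E=D_e(P)<1$, then $P$ contains a translate of $(1-E)H$.*

*Proof.* Choose $p_i\in P$ maximizing $\beta_i$. Since $\beta_i(p_i)=1-e_i$, we can write $p_i=(1-e_i)v_i+e_iq_i$ with $q_i\in H$. Put

$$S=(1-E)H+\sum_i e_iq_i .$$

Let $f$ be any linear function, and let $v_j$ maximize it on $H$. Then

$$\max_S f=f(v_j)-\sum_i e_i\bigl(f(v_j)-f(q_i)\bigr)\le f(v_j)-e_j\bigl(f(v_j)-f(q_j)\bigr)=f(p_j)\le\max_P f .$$

Hence $S\subseteq P$. ∎

### B. Only simplices are outer additive

The next statement is [1, Theorem 8]. We keep the parallelogram idea of [1, Lemma 10]. Applying it at smooth boundary points removes the analysis of faces and the induction on dimension used there.

A supporting hyperplane of $K$ is *tangent* if it is the only supporting hyperplane at some boundary point. We use one standard fact [6, Theorem 18.8]: a closed convex set in $\mathbb R^n$ with nonempty interior is the intersection of the supporting half-spaces bounded by its tangent hyperplanes.

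**Proposition 6.** *Let $K\subset\mathbb R^n$ be compact and convex, with nonempty interior. If $K$ is a simplex, then $\lambda_K(L+M)=\lambda_K(L)+\lambda_K(M)$ for all nonempty compact convex $L,M$. Conversely, if this holds for all segments $L,M$, then $K$ is a simplex.*

*Proof.* If $K$ is a simplex with barycentric coordinates $\beta_i$, then (4) gives

$$\lambda_K(L)=1-\sum_i\min_L\beta_i=-\sum_i\min_L\bigl(\beta_i-\beta_i(0)\bigr).$$

This is additive in $L$, because each $\beta_i-\beta_i(0)$ is linear.

For the converse, let $(T_i)_{i\in I}$ be the distinct tangent hyperplanes of $K$. For each $i$, choose:

- a point $x_i\in K$ at which $T_i$ is the only supporting hyperplane;
- an affine function $f_i$ vanishing on $T_i$, with $f_i(K)=[0,1]$;
- a point $y_i\in K$ with $f_i(y_i)=1$.

Comparing the lengths of the ranges of $f_i$ shows that $\lambda_K([x_i,y_i])=1$.

We claim that $f_j(y_i)=0$ whenever $j\ne i$. Suppose not. Since also $x_i\notin T_j$, the function $f_j$ is positive on $[x_i,y_i]$. For each $z\in[x_i,y_i]$, the midpoint $(z+x_j)/2$ is then interior to $K$. Indeed, a supporting hyperplane there would contain both $z$ and $x_j$, and the only one containing $x_j$ is $T_j$.

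So the possibly degenerate parallelogram

$$\tfrac12[x_i,y_i]+\tfrac12[x_j,y_j]\subseteq K$$

has its side $\frac12[x_i,y_i]+\frac12x_j$ in the interior of $K$. It stays in $K$ when $x_j$ is replaced by $x_j+\varepsilon(x_j-y_j)$ for small $\varepsilon>0$. Additivity gives $1\ge\frac12+\frac{1+\varepsilon}2$, a contradiction.

Thus $f_j(y_i)=\delta_{ij}$. The affine functions $f_i$ are therefore linearly independent, so $|I|\le n+1$. Hence $K$ is a bounded intersection of at most $n+1$ half-spaces, with nonempty interior. It is a simplex. ∎
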